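# Tops of halfspaces: a short proof that boundary actions of cubulated hyperbolic groups are hyperfinite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Sabok and Shinko proved that a hyperbolic group acting geometrically on a CAT(0) cube complex induces a hyperfinite equivalence relation on the boundary. We give a short proof. A boundary point defines a height function on the complex. We take the highest vertices of each halfspace containing a base vertex and list them by height. Moving the base vertex changes only finitely many halfspaces, so this list reduces the orbit relation to tail equivalence. Hyperbolicity enters through one thin triangle, and no theorem about hyperfiniteness is assumed.

## 1. Introduction

A Borel equivalence relation is *hyperfinite* if it is the union of an increasing sequence of Borel equivalence relations with finite classes. An action is *geometric* if it is proper and cocompact. As in [HSS], groups act on cube complexes by cubical automorphisms.

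**Theorem A** (Huang–Sabok–Shinko [HSS, Theorem 1.1]). *If a hyperbolic group $G$ acts geometrically on a CAT(0) cube complex $X$, then the orbit equivalence relation of $G$ on the Gromov boundary $\partial X$ is hyperfinite.*

### Previous proofs

Two sequences $(a_i)$ and $(b_i)$ are *tail equivalent* if there are $p,q$ with $a_{p+i}=b_{q+i}$ for all $i$. Dougherty, Jackson and Kechris [DJK] proved that tail equivalence over a countable alphabet is hyperfinite, which settles the case of free groups.

The proof of Theorem A in [HSS] analyses bundles of geodesic rays. It also uses Agol's theorem on virtual specialness and the second reflection theorem. Marquis and Sabok [MS] extended the result to all hyperbolic groups by a finer analysis of ray bundles. Oyakawa [O, Corollary 5.6] derived Theorem A from Agol's theorem and a result on Roller boundaries of virtually special groups.

The simplest proof we know of is due to Naryshkin and Vaccaro [NV], and it also covers all hyperbolic groups. It has five steps:

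1. Select the lexicographically least geodesic ray to each boundary point.
2. Prove that this selection is Borel.
3. Use fellow travelling and a counting argument to bound the number of tail classes in an orbit.
4. Apply the theorem of [DJK].
5. Apply the theorem of Jackson, Kechris and Louveau that a finite-index extension of a hyperfinite relation is hyperfinite [JKL, Proposition 1.3(vii)].

### What is new

We give a coding in which each orbit is exactly one tail class.

**Theorem B.** *Let $X$ be a locally finite, finite-dimensional, Gromov hyperbolic CAT(0) cube complex. Let $G$ be a countable group acting on $X$ with finite vertex stabilizers.*

1. *There is a Borel map $c\colon\partial X\to(\partial X)^{\mathbb N}$ such that every term of $c(\xi)$ lies in $G\xi$, and $c(\xi)$ is tail equivalent to $c(\eta)$ if and only if $G\xi=G\eta$.*
2. *The orbit equivalence relation of $G$ on $\partial X$ is hyperfinite.*

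Theorem B contains Theorem A. Indeed, a geometric action has finite vertex stabilizers and finitely many orbits of cubes, so $X$ is locally finite and finite-dimensional. By the Švarc–Milnor lemma $X$ is quasi-isometric to $G$, and hence hyperbolic.

Compared with [NV], there is no selection among rays, no count of tail classes and no finite-index theorem. In their place are the two short lemmas of Section 3. A reader who accepts [DJK] can stop after Section 4. Section 5 proves that last step as well, by writing down the finite equivalence relations, so the whole argument rests only on textbook facts.

The proof needs neither cocompactness nor a uniform bound on vertex degrees. It does need the cubical structure, so it does not recover the results of [MS, NV] for arbitrary hyperbolic groups.

The plan of finding a set of vertices that depends on the base point only up to a finite error comes from [HSS]. Recording a ray by the hyperplanes it crosses is standard in cubical geometry (see [FFH]), and colourings of hyperplanes are used to prove hyperfiniteness in [O]. The new ingredient is to replace each halfspace by its highest vertices, which makes the finite error immediate.

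## 2. Standard facts

Let $X$ and $G$ be as in Theorem B. Write $V$ for the vertex set, $d$ for the CAT(0) metric, and $D=\dim X$. The space $X$ is proper, bounded sets contain finitely many vertices, and cubes have diameter at most $D$. Fix $\delta$ such that each side of a geodesic triangle lies within distance $\delta$ of the union of the other two. All geodesics and rays are taken in the metric $d$.

**Halfspaces.** Each hyperplane meets a cube in a midcube or not at all, and separates $X$ into two components. A *halfspace* is the closure of such a component. There are countably many halfspaces.

* **(F1)** Halfspaces are convex [S1, S2]. Hence the distance to a halfspace is a convex function along every geodesic [BH, II.2.5].
* **(F2)** For $x,y\in V$, the number of halfspaces containing $x$ but not $y$ is the edge-path distance from $x$ to $y$ ([S1], [HW, Lemma 13.1]). In particular, it is finite and at least $d(x,y)$.

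**Heights.** For each $x\in X$ and $\xi\in\partial X$ there is a unique ray $\rho$ from $x$ to $\xi$, and $\rho(t)$ depends continuously on $\xi$ [BH, II.8 and III.H.3.7]. Its *height function* is the negative of its Busemann function:
$$h(v)=\lim_{t\to\infty}\bigl(t-d(v,\rho(t))\bigr).$$
This function is 1-Lipschitz and satisfies $h(\rho(t))=t$.

* **(F3)** The height functions of any two rays to $\xi$ differ by a constant [BH, II.8.20].

Thus whether one vertex is higher than another depends only on $\xi$.

## 3. Peaks

Fix $\xi\in\partial X$. The *top* of a halfspace $A$ is the set of vertices at which the height attains its maximum on $A\cap V$. The top is empty if there is no maximum. For $x\in V$, define the set of *peaks*
$$P(x,\xi)=\bigcup\{\operatorname{top}(A): A\text{ is a halfspace containing }x\}.$$
For example, if $X$ is a tree, the peaks are the vertices of the ray from $x$ to $\xi$.

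**Lemma 1.** *Let $A$ be a halfspace and let $\rho$ be a ray to $\xi$ starting in $A$. If $\rho$ stays in $A$, then $\operatorname{top}(A)$ is empty. If $\rho$ leaves $A$, then $\operatorname{top}(A)$ is finite and nonempty. In particular, every top is finite.*

*Proof.* Use the height function $h$ of $\rho$. Every point of $A$ is within distance $D$ of a vertex of $A$. So if $\rho$ stays in $A$, then $A$ has arbitrarily high vertices and its top is empty.

Suppose that $\rho$ leaves $A$. The function $t\mapsto d(\rho(t),A)$ is convex, vanishes at $0$ and is positive somewhere, so it is unbounded. Choose $p=\rho(s)$ with $d(p,A)>\delta$.

For $v\in A$ and $t\ge s$, consider the triangle with corners $\rho(0)$, $v$ and $\rho(t)$. The side $[\rho(0),v]$ lies in $A$, so $p$ must be within $\delta$ of the side $[v,\rho(t)]$. Therefore
$$d(v,\rho(t))\ge d(v,p)+(t-s)-2\delta.$$
Letting $t\to\infty$ gives
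$$h(v)\le s+2\delta-d(v,p).$$
Hence only finitely many vertices of $A$ lie above any given height, and the top is finite and nonempty. ∎

**Lemma 2.** *Let $x,y\in V$.*

*(a) The sets $P(x,\xi)$ and $P(y,\xi)$ have finite symmetric difference.*

*(b) The set $P(x,\xi)$ is infinite, and has only finitely many elements below any given height.*

*Proof.* (a) Only finitely many halfspaces contain exactly one of $x$ and $y$, and each has a finite top.

(b) Let $\rho$ be the ray from $x$ to $\xi$, with height function $h$. Given $r\in\mathbb R$, choose a vertex $w$ with $h(w)>r$. A halfspace whose top is nonempty and has height at most $r$ cannot contain $w$. By (F2), only finitely many such halfspaces contain $x$. So only finitely many peaks have height at most $r$.

Next, let $C$ be a cube containing $\rho(t)$ and let $u$ be a vertex of $C$. By (F2), at least $t-D$ halfspaces contain $x$ but not $u$. At most $D$ of them meet $C$, since $C$ has at most $D$ midcubes. As $t$ is arbitrary, $\rho$ leaves infinitely many halfspaces containing $x$. These have nonempty tops by Lemma 1, so by the previous paragraph one of the tops has height greater than $r$. As $r$ is arbitrary, $P(x,\xi)$ is infinite. ∎

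## 4. The coding

*Proof of Theorem B(1).* The space $\partial X$ is compact and metrizable. As a Borel space, it may therefore be identified with a Borel subset of $[0,1]$ [K, Theorem 15.6]. In particular, it is now linearly ordered.

Choose a set $V_0\subseteq V$ containing exactly one vertex from each $G$-orbit. Given $\xi$, define the *label* of a vertex $v$ by
$$\ell(v,\xi)=\min\{g\xi: g\in G,\ gv\in V_0\}\in G\xi.$$
The minimum is over a nonempty finite set, because vertex stabilizers are finite. By construction, $\ell(gv,g\xi)=\ell(v,\xi)$ for all $g\in G$.

By Lemma 2(b), we can list $P(x,\xi)$ as $v_0,v_1,v_2,\dots$ in order of increasing height. Break ties by label, and any remaining ties by a fixed enumeration of $V$. Put
$$c(x,\xi)=\bigl(\ell(v_0,\xi),\ \ell(v_1,\xi),\ \ell(v_2,\xi),\dots\bigr).$$
This sequence does not depend on the enumeration of $V$, which only orders vertices with equal labels. It has two properties.

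* We have $c(gx,g\xi)=c(x,\xi)$. Indeed, $g$ permutes the halfspaces and carries height functions for $\xi$ to height functions for $g\xi$. So it maps $P(x,\xi)$ onto $P(gx,g\xi)$, preserving labels and the order of heights.
* The sequences $c(x,\xi)$ and $c(y,\xi)$ are tail equivalent. Indeed, by Lemma 2(a) the two sets of peaks coincide above some height.

Fix $o\in V$ and set $c(\xi)=c(o,\xi)$. Then $c(g\xi)=c(g^{-1}o,\xi)$ is tail equivalent to $c(\xi)$. Conversely, all terms of $c(\xi)$ lie in $G\xi$, so points with tail equivalent codes lie in the same orbit.

It remains to check that $c$ is Borel. Measure heights using the ray from $o$. For a fixed vertex $v$, its height and its label are Borel functions of $\xi$. The condition $v=v_i$ says that $v$ is a peak and exactly $i$ peaks precede it. This is expressed by comparing heights and labels and quantifying over the countably many vertices and halfspaces. It is therefore a Borel condition on $\xi$, and each coordinate $\ell(v_i,\xi)$ of $c$ is Borel. ∎

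## 5. The finite equivalence relations

Part (2) of Theorem B follows from part (1) by [DJK, Theorems 5.1 and 8.1]. We give a direct proof, which is a condensed form of the Dougherty–Jackson–Kechris argument.

*Proof of Theorem B(2).* Let $E$ be the orbit relation, and continue to regard $\partial X$ as a subset of $[0,1]$. Let $m(\xi)\in[0,1]$ be the lower limit of the sequence $c(\xi)$. The function $m$ is Borel and constant on orbits. Define Borel maps $f_n$, with $f_n(\xi)\in G\xi$, by $f_0(\xi)=\xi$ and, for $n\ge1$,
$$f_n(\xi)=\begin{cases} m(\xi) & \text{if } m(\xi)\in G\xi,\\ \text{the first term of } c(\xi) \text{ within } 1/n \text{ of } m(\xi) & \text{otherwise.}\end{cases}$$
Then
$$\xi\mathrel{E}\eta\quad\Longrightarrow\quad f_n(\xi)=f_n(\eta)\ \text{ for all large } n. \tag{$*$}$$
This is clear if $m(\xi)\in G\xi$. Otherwise, no term of $c(\xi)$ or $c(\eta)$ equals $m(\xi)$. So for large $n$, none of the finitely many terms preceding a common tail is within $1/n$ of $m(\xi)$. Then $f_n(\xi)$ and $f_n(\eta)$ are the same term of that tail.

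Enumerate $G=\{g_0,g_1,\dots\}$, and let $k_n(\xi)$ be the least $k$ with $f_n(\xi)=g_kf_{n+1}(\xi)$. For $N\ge1$, declare $\xi\mathrel{F_N}\eta$ if both of the following hold:

* $f_n(\xi)=f_n(\eta)$ for all $n\ge N$;
* $\max\{k_n(\xi),N\}=\max\{k_n(\eta),N\}$ for all $n\ge0$.

These are Borel equivalence relations, and $F_N\subseteq F_{N+1}\subseteq E$.

Each $F_N$-class is finite. Indeed, if $\eta\mathrel{F_N}\xi$, then
$$\eta=g_{k_0(\eta)}\,g_{k_1(\eta)}\cdots g_{k_{N-1}(\eta)}\,f_N(\xi),$$
and each index satisfies $k_n(\eta)\le\max\{k_n(\xi),N\}$.

Finally, suppose $\xi\mathrel{E}\eta$. By $(*)$, there is $M$ such that $f_n(\xi)=f_n(\eta)$, and hence $k_n(\xi)=k_n(\eta)$, for all $n\ge M$. Choose $N\ge M$ larger than every $k_n(\xi)$ and $k_n(\eta)$ with $n<M$. Then $\xi\mathrel{F_N}\eta$.

Thus $E=\bigcup_N F_N$ is hyperfinite. This proves Theorem B, and with it Theorem A. ∎

## References

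[BH] M. R. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Grundlehren Math. Wiss. 319, Springer, 1999.

[DJK] R. Dougherty, S. Jackson and A. S. Kechris, The structure of hyperfinite Borel equivalence relations, *Trans. Amer. Math. Soc.* 341 (1994), 193–225.

[FFH] T. Fernós, D. Futer and M. Hagen, Homotopy equivalent boundaries of cube complexes, arXiv:2303.06932.

[HSS] J. Huang, M. Sabok and F. Shinko, Hyperfiniteness of boundary actions of cubulated hyperbolic groups, *Ergodic Theory Dynam. Systems* 40 (2020), 2453–2466; arXiv:1701.03969.

[HW] F. Haglund and D. T. Wise, Special cube complexes, *Geom. Funct. Anal.* 17 (2008), 1551–1620.

[JKL] S. Jackson, A. S. Kechris and A. Louveau, Countable Borel equivalence relations, *J. Math. Log.* 2 (2002), 1–80.

[K] A. S. Kechris, *Classical Descriptive Set Theory*, Grad. Texts in Math. 156, Springer, 1995.

[MS] T. Marquis and M. Sabok, Hyperfiniteness of boundary actions of hyperbolic groups, *Math. Ann.* 377 (2020), 1129–1153.

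[NV] P. Naryshkin and A. Vaccaro, Hyperfiniteness and Borel asymptotic dimension of boundary actions of hyperbolic groups, *Math. Ann.* 392 (2025), 197–208.

[O] K. Oyakawa, Hyperfiniteness of the boundary action of virtually special groups, arXiv:2509.04613.

[S1] M. Sageev, Ends of group pairs and non-positively curved cube complexes, *Proc. London Math. Soc.* (3) 71 (1995), 585–617.

[S2] M. Sageev, CAT(0) cube complexes and groups, in *Geometric Group Theory*, IAS/Park City Math. Ser. 21, Amer. Math. Soc., 2014, 7–54.
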